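\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[T1]{fontenc}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\vin}{v^{\rm in}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\err}{{\rm err}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\title{Homogenization of a driven Schr\"odinger equation
at arbitrary Bloch states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We homogenize a Schr\"odinger equation in a periodic medium, driven by a
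potential oscillating in time and space, with no assumption on the Bloch
spectrum. Eigenvalues may be multiple, group velocities need not vanish,
and infinitely many states may be resonant. The limit is a system of
effective mass equations, constrained to the kernel of a first order
operator and possibly nonlocal. For the underlying envelope system we
prove an error estimate of optimal order $\eps^{s/3}$ for $H^s$ data,
$0\le s\le3$. It requires a small divisor condition, which is automatic
for finitely many resonances and without which convergence can be
arbitrarily slow. When a state at rest is coupled to a moving one, we
obtain the Fermi golden rule with its Dirac mass in energy, and an
irreversible limit equation for strong potentials.
\end{abstract}

\section{Introduction}

We are interested in the limit $\eps\to0$ of the Schr\"odinger equation
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
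\displaystyle i\partial_tu_\eps-\Delta u_\eps+
\Big(\eps^{-2}c\Big(\frac x\eps\Big)+d_\eps(t,x)\Big)u_\eps=0
&\mbox{in }\R^N\times(0,T),\\[0.3cm]
u_\eps(0,x)=u^0_\eps(x)&\mbox{in }\R^N.
\end{array}\right.
\end{equation}
It governs an electron in a crystal, of periodic potential $c$, which is
illuminated by a wave of frequency $\omega\in\R$ and wave vector
$\kappa\in\R^N$,
\begin{equation}\label{pot}
d_\eps(t,x)=\cos\Big(\frac{\omega t}{\eps^2}
+\frac{2\pi\kappa\cdot x}{\eps}\Big)\,d\Big(t,x,\frac x\eps\Big).
\end{equation}
Let $\A(\theta)=-(\nabla_y+2i\pi\theta)^2+c(y)$ be the Bloch operator on
the unit torus $\T^N$. Initially the electron is a wave packet of quasi
momentum $\theta_0$ and energy $E_0$,
\begin{equation}\label{data}
u^0_\eps(x)=e^{2i\pi\theta_0\cdot x/\eps}\,\vin\Big(x,\frac x\eps\Big),
\qquad \vin(x,\cdot)\in\ker(\A(\theta_0)-E_0).
\end{equation}

Allaire and Vanninathan \cite{av} studied this problem when
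$(\theta_0+\kappa,E_0+\omega)$ is a second Bloch state. They approximate
$u_\eps$, without a rate, by two wave packets whose envelopes solve
coupled effective mass equations. Their assumptions are that both
eigenvalues are simple, that both group velocities vanish, and a
non-resonance condition (which has to be completed, see Remark
\ref{rem.av}). They also treat one further resonant state, again simple
and critical, and indicate the extension to finitely many. They leave
open the case of multiple eigenvalues, except when these split into
smooth branches, and they point out that their theorem does not extend
to distinct group velocities.

We remove all three assumptions. The potential (\ref{pot}) can only reach
the states $(\theta_k,E_k)=(\theta_0+k\kappa,E_0+k\omega)$, $k\in\Z$.
Let $P_k$ be the projector onto the corresponding eigenspace, and let
$M_k(\xi)$ and $Q_k(\xi)$ be the matrices of first and second order
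perturbation theory on that space. With $D=-i\nabla_x$, let $\Pi_k$ be
the projector onto the kernel of $M_k(D)$. We prove in Theorem
\ref{thm.main} that, in all cases,
$$
u_\eps(t,x)\approx\sum_k e^{iE_kt/\eps^2}e^{2i\pi\theta_k\cdot x/\eps}
\,v_k\Big(t,x,\frac x\eps\Big),
$$
where $v_k=\Pi_kv_k$ solves the homogenized system
\begin{equation}\label{hom0}
i\partial_tv_k+\Pi_kQ_k(D)v_k
+\frac12\Pi_kP_k\big[d\,(v_{k-1}+v_{k+1})\big]=0 .
\end{equation}
The convergence is strong in $L^2$, locally in space for all data, and
globally and uniformly in time if and only if $M_0(D)\vin=0$. At a simple
eigenvalue $\Pi_k$ is $0$ or $1$. At a band crossing it may be nonlocal,
and we give an example where it is the Leray projector.

Three further results complete this theorem. First, an envelope system
which retains the terms $\eps^{-1}M_k(D)$ approximates $u_\eps$ on all
of $\R^N$ for all data (Theorem \ref{thm.rate}). The error is
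$O(\eps^{s/3})$ for $H^s$ envelopes, $0\le s\le3$, under a small divisor
condition. In general the exponent cannot be improved and the condition
cannot be dropped. Second, the part of the wave which escapes to infinity
obeys an $\eps$-independent system when the coupling has a mean value
along the flow of the $M_k(D)$, and this condition is also necessary
when $d$ does not depend on $t$ (Theorem \ref{thm.mov}). Third, if a
state at rest is coupled to a moving one by a localized potential, the
transition probability is given by the golden rule, with a Dirac mass
expressing conservation of energy (Theorem \ref{thm.fgr}). This remains
true for potentials of size up to $\eps^{-1/2}$, at which the limit
equation is dissipative.

Let us compare with earlier work. For external potentials which do not
oscillate in time, effective mass theorems are proved by Allaire and
Piatnitski \cite{ap} and by Barletti and Ben Abdallah \cite{bb}, for
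simple eigenvalues or smooth branches. Chabu, Fermanian Kammerer and
Maci\`a \cite{cfm} compute the weak limits of $|u_\eps|^2$ for much more
general data, in the presence of crossings of two bands which satisfy
geometric hypotheses. Error estimates from $H^3$ to $L^2$, and their
sharpness, are known at the bottom of the spectrum from the work of
Birman, Suslina and Dorodnyi, surveyed in \cite{suslina}. The closest
result to Theorem \ref{thm.rate} is due to Dorodnyi \cite{dorodnyi}, who
proves its case $d=0$, $s=3$, at an eigenvalue of any multiplicity. Higher
order expansions at degenerate points of slowly modulated tight-binding
models are given in \cite{bcmq}. Sagiv and Weinstein \cite{sw} derive
envelope equations for a periodic forcing which is slow on the scale of
the crystal, and so does not connect distinct Bloch energies. A golden
rule for the decay of forced edge states is studied in \cite{hsw}. To our
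knowledge, neither the limit (\ref{hom0}) nor an error estimate for the
resonant problem (\ref{eq})--(\ref{pot}) has been obtained before.

Our method combines known tools. The matrices $M_k,Q_k$ are those of the
$k\cdot p$ theory of Luttinger and Kohn \cite{lk}, and our correctors
extend the test functions of \cite{ap}, \cite{av}. We filter the fast
motion as in Schochet \cite{schochet}, and use the RAGE theorem as is
done for incompressible limits \cite{feireisl}. Averages along rays appear
in diffractive optics \cite{jmr}, \cite{apr}, and the scaling of Theorem
\ref{thm.fgr} is that of the weak coupling limit \cite{davies}. Infinitely
many resonances can be handled because the amplitude of the $k$-th state
decays like $C^{|k|}/|k|!$, uniformly in $\eps$ and in the spectral gaps.

The paper is organized as follows. Section \ref{sec.bloch} introduces the
effective matrices and the wave packets. Section \ref{sec.main} contains
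the homogenization theorem and the error estimate, whose optimality is
the subject of Section \ref{sec.opt}. Section \ref{sec.mov} describes the
escaping waves, and Section \ref{sec.fgr} the golden rule.

\section{Bloch spectrum and wave packets}\label{sec.bloch}

Throughout, $c\in L^\infty(\T^N)$ is real. The function $d(t,x,y)$ is real,
measurable in $y$ and smooth in $(t,x)$, and it is bounded on
$[0,T]\times\R^N\times\T^N$, as is each of its derivatives in $(t,x)$.
The parameters $\omega,\kappa,\theta_0$ are arbitrary, $E_0$ is any
eigenvalue of $\A(\theta_0)$, and $0<\eps\le1$. We denote by
$\lambda_1(\theta)\le\lambda_2(\theta)\le\cdots$ the eigenvalues of
$\A(\theta)$, by $\|\cdot\|$ the norm of $L^2(\R^N)$ or an operator norm,
and we set $H_\eps=-\Delta+\eps^{-2}c(x/\eps)$ and
$\la k\ra=(1+|k|^2)^{1/2}$. Constants $C$ never depend on $\eps$ or $k$.

For $k\in\Z$ let
$$
\theta_k=\theta_0+k\kappa,\qquad E_k=E_0+k\omega,\qquad
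\cE_k=\ker(\A(\theta_k)-E_k).
$$
The space $\cE_k$ is finite dimensional, possibly zero. Let $P_k$ be the
orthogonal projector onto it, and $R_k$ the reduced resolvent, defined by
$(\A(\theta_k)-E_k)R_k=1-P_k$ and $P_kR_k=0$. We introduce the gap
$$
g_k=\min\Big(1,\ {\rm dist}\big(E_k,\ {\rm spec}\,\A(\theta_k)
\setminus\{E_k\}\big)\Big)>0 .
$$
The {\em resonant set} $K$ is the largest interval of $\Z$, containing $0$,
on which $\cE_k\ne\{0\}$. We denote by $K^+$ the union of $K$ and of the
(at most two) adjacent integers.

With $B_k(\xi)=2\xi\cdot(-i\nabla_y+2\pi\theta_k)$ we have
\begin{equation}\label{Aexp}
\A\Big(\theta_k+\frac{\xi}{2\pi}\Big)=\A(\theta_k)+B_k(\xi)+|\xi|^2 .
\end{equation}
The effective matrices are the hermitian operators on $\cE_k$ given by
\begin{equation}\label{MQ}
M_k(\xi)=P_kB_k(\xi)P_k,\qquad
Q_k(\xi)=|\xi|^2P_k-P_kB_k(\xi)R_kB_k(\xi)P_k .
\end{equation}
They are homogeneous polynomials in $\xi$, of degrees one and two. If
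$E_k=\lambda_n(\theta_k)$ is simple, perturbation theory \cite{kato} shows
that they are the first two Taylor terms of
$\xi\mapsto\lambda_n(\theta_k+\xi/2\pi)-E_k$, so that
\begin{equation}\label{simple}
M_k(\xi)=\frac{\nabla\lambda_n(\theta_k)\cdot\xi}{2\pi},\qquad
Q_k(D)=-{\rm div}(A^*_n\nabla),\qquad
A^*_n=\frac{\nabla\nabla\lambda_n(\theta_k)}{8\pi^2}.
\end{equation}
Definition (\ref{MQ}) needs no differentiability of the eigenvalues.
Applying the identity
$$
\|(\nabla_y+2i\pi\theta_k)\phi\|_{L^2(\T^N)}^2=
\la(\A(\theta_k)-E_k)\phi,\phi\ra+\la(E_k-c)\phi,\phi\ra
$$
to functions in the ranges of $P_k$ and $R_k$, we get
\begin{equation}\label{bounds}
\|R_k\|\le g_k^{-1},\qquad
\|B_k(\xi)P_k\|+g_k\|B_k(\xi)R_k\|\le C\la k\ra^{1/2}|\xi| .
\end{equation}

We write $\|f\|_s$ for the norm of $H^s(\R^N;L^2(\T^N))$, and
$\|f\|_{s,\eps}=\sum_{j=0}^N\eps^j\|f\|_{s+j}$. To a function $f(x,y)$ we
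associate the wave packet
$$
S_kf=e^{iE_kt/\eps^2}e^{2i\pi\theta_k\cdot x/\eps}f\Big(x,\frac x\eps\Big).
$$

\begin{lemma}\label{lem.packet}
(a) If $f\in L^2(\R^N;\cE_k)$, then
$|S_kf(x)|\le C\la k\ra^{N/4}\|f(x,\cdot)\|_{L^2(\T^N)}$.

(b) If $f\in H^N(\R^N;L^2(\T^N))$, then $\|S_kf\|\le C\|f\|_{0,\eps}$.

(c) If the Fourier transform of $f$ in $x$ is supported in
$\{|\xi|<\pi/\eps\}$, then $\|S_kf\|=\|f\|_0$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem.packet}.}
If $\psi\in\cE_k$, then $\phi=e^{2i\pi\theta_k\cdot y}\psi$ solves
$-\Delta\phi=(E_k-c)\phi$ in $\R^N$, and $|E_k-c|\le C\la k\ra$. The local
$L^2$--$L^\infty$ estimate for elliptic equations \cite[Theorem 8.17]{gt},
on balls of radius $\frac12\la k\ra^{-1/2}$, gives (a). On a cube $Y$ of
side $\eps$, the Sobolev inequality in $x$ gives
$$
\int_Y|S_kf|^2dx\le\eps^N\int_{\T^N}\sup_{x\in Y}|f(x,y)|^2dy
\le C\sum_{|\alpha|\le N}\eps^{2|\alpha|}
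\int_{Y\times\T^N}|\partial_x^\alpha f|^2 ,
$$
and (b) follows by summation. For (c), write
$f=\sum_jf_j(x)e^{2i\pi j\cdot y}$ and note that the functions
$f_j(x)e^{2i\pi j\cdot x/\eps}$ have disjoint Fourier supports. $\Box$

\medskip

For $U$ in $C^1([0,T];H^\infty(\R^N;H^2(\T^N)))$, where
$H^\infty=\bigcap_sH^s$, the chain rule yields
\begin{equation}\label{chain}
(i\partial_t+H_\eps)S_kU=S_k\big(\eps^{-2}(\A(\theta_k)-E_k)
+\eps^{-1}B_k(D)-\Delta_x+i\partial_t\big)U .
\end{equation}
It is justified by truncating the Fourier series in $y$ and using (b).

Finally, let $\cH^s$ be the space of sequences $v=(v_k)_{k\in K}$ with
$v_k\in H^s(\R^N;\cE_k)$ and $\|v\|_s^2=\sum_k\|v_k\|_s^2<\infty$. We set
$v_k=0$ for $k\notin K$, and identify $\vin$ with the sequence whose only
nonzero component is that of index $0$. On $\cH^0$ we define
$$
(\cM v)_k=M_k(D)v_k,\quad(\cQ v)_k=Q_k(D)v_k,\quad
(\cD(t)v)_k=\tfrac12P_k\big[d(t)(v_{k-1}+v_{k+1})\big].
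$$
The orthogonal projector $\Pi$ onto $\ker\cM$ acts on the $k$-th component
as the Fourier multiplier $\Pi_k$ whose symbol is the projector onto
$\ker M_k(\xi)$.

\section{Main result}\label{sec.main}

We shall compare (\ref{eq}) with the {\em envelope system}
\begin{equation}\label{env}
i\partial_tv^\eps+\eps^{-1}\cM v^\eps+\cQ v^\eps+\cD(t)v^\eps=0,
\qquad v^\eps(0)=\vin,
\end{equation}
and with the {\em homogenized system}, which is (\ref{hom0}) for $k\in K$,
\begin{equation}\label{hom}
i\partial_tv+\Pi\cQ\Pi v+\Pi\cD(t)\Pi v=0,\qquad v(0)=\Pi\vin .
\end{equation}
Solutions are understood in the sense of Duhamel's formula. From now on
$a_k$ stands for a sequence of the form $C^{|k|+1}/|k|!$, where $C$ may
change from line to line. Such a sequence absorbs powers of $\la k\ra$
and bounded shifts of the index.

\begin{lemma}\label{lem.apriori}
Let $s\ge0$ be an integer. For any initial value in $\cH^s$, system
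(\ref{env}) has a unique solution in $C([0,T];\cH^s)$. It is bounded there
uniformly in $\eps$, and its $\cH^0$ norm is conserved. For the initial
value $\vin\in H^s(\R^N;\cE_0)$,
\begin{equation}\label{fact}
\|v^\eps_k(t)\|_s\le a_k\|\vin\|_s\qquad(k\in K,\ 0\le t\le T).
\end{equation}
The same statements hold for (\ref{hom}).
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem.apriori}.}
The group $e^{it(\cM/\eps+\cQ)}$ acts on each component as a unitary
Fourier multiplier, so it is isometric on $\cH^s$. The operator $\cD(t)$
is bounded on $\cH^s$, self-adjoint on $\cH^0$, and only connects $k$ to
$k\pm1$. Hence the $j$-th term of the Dyson series (the iterated Duhamel
formula) has norm at most $(Ct)^j\|\vin\|_s/j!$, and its $k$-th component
vanishes if $j<|k|$. The argument for (\ref{hom}) is the same. $\Box$

\medskip

By (\ref{fact}) and Lemma \ref{lem.packet}(a), the series in the next two
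theorems converge absolutely in $L^2(\R^N)$, uniformly in $t$ and $\eps$.

\begin{theorem}\label{thm.main}
Let $\vin\in L^2(\R^N;\cE_0)$. Let $u_\eps$ solve (\ref{eq})--(\ref{data}),
let $v\in C([0,T];\ker\cM)$ solve (\ref{hom}), and set
$$
r_\eps=u_\eps-\sum_{k\in K}S_kv_k .
$$
Then, for every $L>0$,
\begin{equation}\label{loc}
\lim_{\eps\to0}\int_0^T\int_{|x|<L}|r_\eps(t,x)|^2dx\,dt=0 .
\end{equation}
Moreover $\sup_{0\le t\le T}\|r_\eps(t)\|\to0$ if and only if
$M_0(D)\vin=0$.
\end{theorem}

\begin{theorem}\label{thm.rate}
Let $v^\eps$ solve (\ref{env}) and set
$\tilde r_\eps=u_\eps-\sum_{k\in K}S_kv^\eps_k$. There is a function
$\eta(\eps)$, tending to $0$ with $\eps$, such that for $0\le s\le3$ and
all $\vin\in H^s(\R^N;\cE_0)$,
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|\tilde r_\eps(t)\|\le C\,\eta(\eps)^{s/3}\|\vin\|_s .
\end{equation}
In particular the left hand side tends to $0$ for every
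$\vin\in L^2(\R^N;\cE_0)$. One can take $\eta(\eps)=\eps$ if $K$ is finite
or, more generally, if
\begin{equation}\label{dioph}
g_k\ge e^{-C(1+|k|)}\quad\mbox{for all }k\in K .
\end{equation}
\end{theorem}

\begin{remark}\label{rem.av}
{\rm If $M_k=0$ for all $k\in K$, systems (\ref{env}) and (\ref{hom})
coincide, so that (\ref{rate}) bounds $r_\eps$ itself. For $K=\{0,1\}$ and
simple critical eigenvalues we recover, by (\ref{simple}), the system of
\cite[Theorem 3.2]{av}. The error is then $O(\eps^{1/3})$ for the $H^1$
envelopes considered there, and $O(\eps)$ for $H^3$ envelopes, uniformly
in time.

The non-resonance assumption stated in \cite{av} only says that
$-1\notin K$. The symmetric condition $2\notin K$ is needed as well. To see
this, take $N=1$, $\theta_0=\kappa=0$, and $c=\tau$ on
$(0,\frac14)\cup(\frac12,\frac34)$, $c=0$ elsewhere. The triple
$(\lambda_1,\lambda_2,\lambda_3)(0)$ equals $(0,4\pi^2,4\pi^2)$ for
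$\tau=0$ and tends to the Dirichlet eigenvalues
$(16\pi^2,16\pi^2,64\pi^2)$ as $\tau\to\infty$. For some $\tau$ it is thus
an arithmetic progression, of difference $\omega>0$. The three eigenvalues
are then simple by Sturm theory, and critical since the bands are even.
With $E_0=\lambda_1(0)$ we have $-1\notin K$ and $2\in K$. Choose $d=d(y)$
with $P_2dP_1dP_0\ne0$. For smooth data,
$v_2(t)=-\frac{t^2}8P_2dP_1d\,\vin+O(t^3)$, so a third state is excited at
leading order.}
\end{remark}

\begin{remark}\label{rem.leray}
{\rm System (\ref{hom}) can be nonlocal. Take $N=2$, $\theta_0=0$ and
$$
c=\tau(\cos4\pi y_1+\cos4\pi y_2-2b\cos2\pi y_1\cos2\pi y_2).
$$
For small $\tau>0$ the fourfold eigenvalue $4\pi^2$ splits according to
the symmetries of the square. Up to $O(\tau^2)$, the shifts are
$\tau(\frac12\mp b)$ for $\cos2\pi y_1\pm\cos2\pi y_2$, and $-\tau/2$ for
the pair $\sin2\pi y_1,\sin2\pi y_2$. By continuity some $b$ close to $1$
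gives a triple eigenvalue $E_0$, with eigenfunctions $\psi_0,\psi_1,\psi_2$
close to multiples of $\cos2\pi y_1+\cos2\pi y_2$, $\sin2\pi y_1$,
$\sin2\pi y_2$. By symmetry, the only nonzero entries of $M_0(\xi)$ are
$\la M_0(\xi)\psi_0,\psi_j\ra=i\mu\xi_j$, $j=1,2$, and their conjugates,
with $\mu\ne0$. Hence
$$
\ker M_0(D)=\{\varphi_1(x)\psi_1+\varphi_2(x)\psi_2\ :\
\partial_1\varphi_1+\partial_2\varphi_2=0\},
$$
and $\Pi_0$ acts on $(\varphi_1,\varphi_2)$ as the Leray projector. Such
triple points are known in photonics \cite{huang}.}
\end{remark}

\begin{remark}
{\rm The states $(\theta_k,E_k)$ need not be distinct. If $\omega=0$ and
$\kappa=0$, then $K=\Z$, (\ref{dioph}) holds, and $V=\sum_kv_k$ solves
$$
i\partial_tV+\Pi_0Q_0(D)V+\Pi_0P_0(dV)=0 .
$$
This is an effective mass theorem, with an external potential, at an
arbitrary point of the dispersion relation.}
\end{remark}

The proofs rest on the following construction of correctors.

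\begin{lemma}\label{lem.corr}
Let $k\in\Z$. Let $v$ and $f$ be $C^1$ functions of $t\in[0,T]$, with values
in $H^\infty(\R^N;\cE_k)$ and $H^\infty(\R^N;L^2(\T^N))$ respectively,
such that
\begin{equation}\label{rung}
i\partial_tv+\eps^{-1}M_k(D)v+Q_k(D)v+P_kf=0 .
\end{equation}
Then there is $z\in C^1([0,T];H^2(\R^N))$ such that, setting
$\rho=(i\partial_t+H_\eps)(S_kv+z)+S_kf$, we have at each time
\begin{align*}
\|z\|&\le C\la k\ra^2g_k^{-3}\,\eps\,
\big(\|v\|_{2,\eps}+\eps\|f\|_{0,\eps}\big),\\
\|\rho\|&\le C\la k\ra^2g_k^{-3}\,\eps\,\big(\|v\|_{3,\eps}
+\eps\|v\|_{4,\eps}+\|f\|_{2,\eps}+\eps\|\partial_tf\|_{0,\eps}\big).
\end{align*}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem.corr}.}
We drop the index $k$ and the argument $D$ of $B,M,Q$. Let
$$
z=S(\eps U_1+\eps^2U_2),\qquad U_1=-RBv,\qquad U_2=R(BRBv-RBMv-f).
$$
Since $(\A-E)R=1-P$, we have
\begin{align*}
(\A-E)U_1+Bv&=Mv,\\
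(\A-E)U_2+BU_1-\Delta_xv+f&=Qv+Pf-RBMv,
\end{align*}
while (\ref{rung}) gives $i\eps\partial_tU_1=RBMv+\eps RB(Qv+Pf)$. Insert
$v+\eps U_1+\eps^2U_2$ in (\ref{chain}) and use (\ref{rung}) once more.
The two terms $RBMv$ cancel, and there remains
$$
\rho=\eps S\big[RB(Qv+Pf)+BU_2-\Delta_xU_1
+\eps(i\partial_t-\Delta_x)U_2\big].
$$
By (\ref{bounds}) and (\ref{rung}), for every $j\ge0$,
\begin{align*}
\|U_1\|_j&\le C\la k\ra^{1/2}g^{-1}\|v\|_{j+1},\\
\|U_2\|_j&\le C\la k\ra g^{-2}\big(\|v\|_{j+2}+\|f\|_j\big),\\
\|BU_2\|_j+\|RB(Qv+Pf)\|_j&\le
C\la k\ra^{3/2}g^{-2}\big(\|v\|_{j+3}+\|f\|_{j+1}\big),\\
\eps\|\partial_tv\|_j&\le C\la k\ra g^{-1}
\big(\|v\|_{j+1}+\eps\|v\|_{j+2}+\eps\|f\|_j\big).
\end{align*}
The second bound also holds for the time derivatives of $U_2,v,f$. We
conclude by Lemma \ref{lem.packet}(b). $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm.rate}.}
Since the propagator of (\ref{eq}) is unitary, any function
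$\tilde u\in C^1([0,T];H^2(\R^N))$ satisfies
\begin{equation}\label{stab}
\|u_\eps(t)-\tilde u(t)\|\le\|u^0_\eps-\tilde u(0)\|
+\int_0^t\|(i\partial_t+H_\eps+d_\eps)\tilde u\|\,dt' .
\end{equation}

\noindent{\bf First step.}
Assume that $\vin$ has its Fourier support in $\{|\xi|\le1/\eps\}$ and that
$\|\vin\|_3\le1$. Then $\|\vin\|_{3,\eps}+\eps\|\vin\|_{4,\eps}\le C$. Set
$$
u^{\rm app}=\sum_{k\in K}S_kv_k^\eps,\qquad
f_k=\tfrac12d\,(v^\eps_{k-1}+v^\eps_{k+1}).
$$
By (\ref{pot}), $d_\eps u^{\rm app}=\sum_{k\in K^+}S_kf_k$. For each
$k\in K^+$ the pair $(v_k^\eps,f_k)$ satisfies (\ref{rung}), trivially so
when $k\notin K$ since then $P_k=0$. Let
$\delta_k=\min(g_{k-1},g_k,g_{k+1})$. From (\ref{fact}), and from the above
bound on $\eps\partial_tv$ applied to $v^\eps_{k\pm1}$, we deduce
$$
\|v_k^\eps\|_{3,\eps}+\eps\|v_k^\eps\|_{4,\eps}+\|f_k\|_{2,\eps}\le a_k,
\qquad\eps\|\partial_tf_k\|_{0,\eps}\le a_k\delta_k^{-1}.
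$$
Lemmas \ref{lem.corr} and \ref{lem.packet} therefore provide $z_k,\rho_k$
with
$$
\|z_k\|+\|\rho_k\|\le a_k\,\eps\,\delta_k^{-4},\qquad
\|S_kv_k^\eps\|+\|S_kf_k\|\le a_k .
$$
For a finite set $J\subset K^+$ let
$\tilde u=\sum_{k\in J}(S_kv_k^\eps+z_k)$. Then
$$
(i\partial_t+H_\eps+d_\eps)\tilde u=\sum_{k\in J}\rho_k
+\sum_{k\in K^+\setminus J}S_kf_k+d_\eps(\tilde u-u^{\rm app}).
$$
As $u^{\rm app}(0)=u^0_\eps$, inequality (\ref{stab}) gives
$$
\sup_t\|\tilde r_\eps(t)\|\le\sum_{k\in J}a_k\,\eps\,\delta_k^{-4}
+\sum_{k\in K^+\setminus J}a_k .
$$
Taking the infimum over $J$, we obtain
$\sup_t\|\tilde r_\eps(t)\|\le C\eta(\eps)$ with
$$
\eta(\eps)=\Big(\sum_{k\in K^+}a_k\Big)^{-1}
\sum_{k\in K^+}a_k\min(1,\eps\delta_k^{-4})\ \in[\eps,1].
$$
By dominated convergence $\eta(\eps)\to0$. Under (\ref{dioph}) the series
$\sum a_k\delta_k^{-4}$ converges, so that $\eta(\eps)\le C\eps$.

\noindent{\bf Second step.}
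For any data, $\|\tilde r_\eps(t)\|\le C\|\vin\|_0$ by (\ref{fact}) and
Lemma \ref{lem.packet}(a). Split $\vin$ at the frequency
$\Lambda=\eta(\eps)^{-1/3}\in[1,1/\eps]$. Applying the first step to the low
frequencies and this last bound to the high ones, we get
$$
\sup_t\|\tilde r_\eps(t)\|\le
C\big(\eta(\eps)\Lambda^{3-s}+\Lambda^{-s}\big)\|\vin\|_s ,
$$
which is (\ref{rate}). Convergence for $L^2$ data follows by density.
$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm.main}.}
By Theorem \ref{thm.rate}, Lemma \ref{lem.packet}(a) and (\ref{fact}), it is
enough to prove the corresponding convergences of each $v_k^\eps$ to
$v_k$. Both evolutions are isometric, so we may truncate $\vin$ in
frequency and assume that it belongs to $H^\infty$.

\noindent{\bf First step.}
The filtered envelope $w^\eps=e^{-it\cM/\eps}v^\eps$ satisfies
\begin{equation}\label{filter}
\partial_tw^\eps=iX_\eps(t)w^\eps,\qquad
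X_\eps(t)=e^{-it\cM/\eps}(\cQ+\cD(t))e^{it\cM/\eps}.
\end{equation}
By Lemma \ref{lem.apriori}, for fixed $k$ and $s$, the component $w_k^\eps$
is bounded in $W^{1,\infty}(0,T;H^s)$. Along a subsequence, therefore,
$w^\eps(t)$ converges weakly in $\cH^0$, uniformly in $t$, to some $w(t)$.
Set $\bar v=\Pi w$. Since $\Pi v^\eps=\Pi w^\eps$, Rellich's theorem shows
that $\Pi_kv_k^\eps(t)\to\bar v_k(t)$ in $L^2_{\rm loc}$ for each $t$.

\noindent{\bf Second step.}
We show that the remaining part leaves every ball. The operator $M_k(D)$
has no eigenvalue $\mu\ne0$, because the polynomial $\det(M_k(\xi)-\mu)$
does not vanish at $\xi=0$, and hence vanishes only on a null set. Thus
$1-\Pi_k$ is the projector onto its continuous subspace. The RAGE theorem
\cite[Theorem 5.8]{cfks} states that, if $A$ is self-adjoint with
continuous projector $P_c$ and $G$ is compact, then
$\tau^{-1}\int_0^\tau e^{-i\sigma A}GP_ce^{i\sigma A}d\sigma$ tends to $0$
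in operator norm as $\tau\to\infty$. Let $\chi$ be the indicator function
of $\{|x|<L\}$. Taking $G=\la D\ra^{-1}\chi\la D\ra^{-1}$, we find a
function $\nu(\tau)\to0$, depending on $k$ and $L$, such that
\begin{equation}\label{rage}
\frac1\tau\int_0^\tau\|\chi e^{i\sigma M_k(D)}(1-\Pi_k)\phi\|_0^2\,d\sigma
\le\nu(\tau)\|\phi\|_1^2\qquad\mbox{for all }\phi\in H^1(\R^N;\cE_k).
\end{equation}
Divide $[0,T]$ into intervals $[t_j,t_j+h]$. Since $w_k^\eps$ is uniformly
Lipschitz in time, on such an interval
$v_k^\eps(t)=e^{i(t-t_j)M_k(D)/\eps}v_k^\eps(t_j)+O(h)$ in $L^2$. Hence
$$
\int_0^T\|\chi(1-\Pi_k)v_k^\eps\|_0^2\,dt\le C_k\big(\nu(h/\eps)+h^2\big).
$$
Letting $\eps\to0$ and then $h\to0$, we conclude that
$\chi v_k^\eps\to\chi\bar v_k$ in $L^2((0,T)\times\R^N\times\T^N)$. In
particular $v^\eps$ converges weakly to $\bar v$ in $L^2(0,T;\cH^0)$.

\noindent{\bf Third step.}
Call {\em test sequence} a sequence with finitely many nonzero components,
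all in $H^\infty$. If $\phi=\Pi\phi$ is a test sequence, the singular term
disappears from the weak form of (\ref{env}):
$$
\la v^\eps(t),\phi\ra=\la\vin,\phi\ra
+i\int_0^t\la v^\eps(t'),(\cQ+\cD(t'))\phi\ra\,dt' .
$$
In the limit, $\bar v$ is a weak solution of (\ref{hom}). Each $\bar v_k$
then solves a translation invariant equation with a source in
$L^\infty(0,T;L^2)$, so it is given by Duhamel's formula. By uniqueness
$\bar v=v$, the whole sequence converges, and (\ref{loc}) is proved.

If $M_0(D)\vin=0$, then $\|v^\eps(t)\|_0=\|v(t)\|_0=\|\vin\|_0$, whence
$$
\|v^\eps(t)-v(t)\|_0^2=2\|\vin\|_0^2-2\Re\la w^\eps(t),v(t)\ra .
$$
This tends to $0$ uniformly in $t$, because $v([0,T])$ is compact in
$\cH^0$. Conversely, by Lemma \ref{lem.packet}(a) and (c),
$\|r_\eps(0)\|$ tends to $\|(1-\Pi_0)\vin\|_0$, which vanishes only if
$M_0(D)\vin=0$. $\Box$

\section{Optimality of the error estimate}\label{sec.opt}

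Let $\err_s(\eps)$ be the supremum of $\|\tilde r_\eps(t)\|$ over
$0\le t\le T$ and $\|\vin\|_s\le1$. We first adapt to the driven equation
the sharpness argument of \cite{suslina}.

\begin{proposition}\label{prop.sharp}
Assume that $E_0=\lambda_n(\theta_0)$ is simple and that the third
differential of $\lambda_n$ at $\theta_0$ is not zero. Then, for any
$d,\omega,\kappa$ and $s\ge0$,
$$
\liminf_{\eps\to0}\ \eps^{-s/3}\err_s(\eps)>0 .
$$
\end{proposition}

The assumption holds for some $\theta_0$ as soon as $N=1$ and the band
$\lambda_n$ is isolated, since $\lambda_n$ is then analytic, periodic and
not constant. We make no claim of optimality when the cubic term
vanishes.

\medskip

\noindent{\bf Proof of Proposition \ref{prop.sharp}.}
Let $\ell(\xi)$ be the cubic Taylor term of $\lambda_n(\theta_0+\xi/2\pi)$,
and let $\psi$ be a normalized element of $\cE_0$. Given $t_0\in(0,T]$,
choose $\xi_0$ with $t_0\ell(\xi_0)=\pi$. Take $\vin=\varphi(x)\psi(y)$,
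where $\|\varphi\|=1$ and $\hat\varphi$ is supported in the unit ball
centered at $\eps^{-1/3}\xi_0$. Then $\|\vin\|_s\le C\eps^{-s/3}$. On this
ball,
$$
\eps^{-2}\lambda_n\Big(\theta_0+\frac{\eps\xi}{2\pi}\Big)
=\eps^{-2}E_0+\eps^{-1}M_0(\xi)+Q_0(\xi)+\ell(\xi_0)+o(1),
$$
and the associated eigenprojector is $P_0+o(1)$. By (\ref{Aexp}) and
(\ref{chain}), $H_\eps$ acts on the profile of a wave packet as
$\eps^{-2}\A(\theta_0+\eps D/2\pi)$. With Lemma \ref{lem.packet}(c), it
follows that at time $t_0$
$$
e^{it_0H_\eps}u^0_\eps=-u^{\rm free}+o(1),\qquad
u^{\rm free}=S_0\,e^{it_0(M_0(D)/\eps+Q_0(D))}\vin,\qquad
\|u^{\rm free}\|=1 .
$$
By the Dyson series and Lemma \ref{lem.packet}(a), $u_\eps(t_0)$ is within
$Ct_0$ of $e^{it_0H_\eps}u^0_\eps$, and $\sum_kS_kv_k^\eps(t_0)$ is within
$Ct_0$ of $u^{\rm free}$, with $C$ independent of $t_0$. Thus
$\|\tilde r_\eps(t_0)\|\ge2-2Ct_0-o(1)$, and it suffices to fix $t_0$
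small. $\Box$

\medskip

Next we show that no rate is valid for all data
$c,d,\omega,\kappa,\theta_0$.

\begin{proposition}\label{prop.slow}
Let $N=5$, $c=0$, $\kappa=0$, $\omega=4\pi^2$ and
$d(y)=\sum_{j\in\Z^5}e^{-|j|}e^{2i\pi j\cdot y}$. For any positive function
$\sigma(\eps)\to0$ there is $\alpha\in(0,\frac12)$ such that, for
$\theta_0=(\alpha,0,0,0,0)$, $E_0=4\pi^2\alpha^2$ and every $s\ge0$,
$$
\limsup_{\eps\to0}\ \err_s(\eps)/\sigma(\eps)=+\infty .
$$
\end{proposition}

\noindent{\bf Proof of Proposition \ref{prop.slow}.}
Here $\cE_k$ is spanned by the $e^{2i\pi j\cdot y}$ such that
$n_\alpha(j):=|j|^2+2\alpha j_1$ equals $k$. Take $\vin=\varphi(x)$, with
$\hat\varphi$ supported in $\{|\xi|<\pi/\eps\}$. Then
$u_\eps=e^{2i\pi\theta_0\cdot x/\eps}U(t,x,x/\eps)$, where
$$
\hat U(t,\xi,y)=\hat\varphi(\xi)\sum_jb_j(t,\xi)e^{ith_j}e^{2i\pi j\cdot y},
\qquad h_j=|\xi+2\pi(j+\theta_0)/\eps|^2,
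$$
and
$$
\partial_tb_j=i\cos(4\pi^2t/\eps^2)\sum_le^{-|j-l|}e^{it(h_l-h_j)}b_l,
\qquad b_j(0)=\delta_{j0}.
$$
The Dyson series writes $b_j$ as a sum of iterated integrals over lattice
paths from $0$ to $j$. This sum converges absolutely, uniformly in all
parameters. In particular $b_j$ is continuous in $(t,\xi,\alpha)$, so that
$$
m(\eps,\alpha)=\sup\{|b_j(t,0)|\ :\ 0\le t\le T,\ j_1\ne0\}
$$
is lower semicontinuous in $\alpha$.

If $\alpha$ is irrational, no $\cE_k$ contains a mode with $j_1\ne0$. Using
Lemma \ref{lem.packet}(c) and concentrating $\hat\varphi$ at $\xi=0$, we get
$\err_s(\eps)\ge m(\eps,\alpha)$ for every $s$.

Now let $\alpha=p/q$ be rational and $\xi=0$, so that
$h_l-h_j=4\pi^2(n_\alpha(l)-n_\alpha(j))/\eps^2$. By the Riemann--Lebesgue
lemma, only the iterated integrals with no oscillating factor survive as
$\eps\to0$. Hence $b_j(t,0)\to(e^{itG})_{j0}$, where
$G_{jl}=\frac12e^{-|j-l|}$ if $|n_\alpha(j)-n_\alpha(l)|=1$, and $G_{jl}=0$
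otherwise. For $j^*=(q,0,0,0,0)$, the number $n=n_\alpha(j^*)=q^2+2p$ is a
positive integer. By the four squares theorem, each of $1,\dots,n-1$ is a
value of $n_\alpha$. Since $G$ has nonnegative entries, $(G^n)_{j^*0}>0$.
The analytic function $(e^{itG})_{j^*0}$ is therefore not identically zero
on $[0,T]$, and $\liminf_{\eps\to0}m(\eps,\alpha)>0$.

For each integer $\nu\ge1$, the set of $\alpha\in(0,\frac12)$ such that
$m(\eps,\alpha)>\nu\sigma(\eps)$ for some $\eps<1/\nu$ is thus open and
contains all rationals of this interval. By Baire's theorem the
intersection of these sets contains an irrational number, which has the
required property. $\Box$

\section{The escaping waves}\label{sec.mov}

The component $(1-\Pi_0)\vin$ of the data is lost in Theorem
\ref{thm.main}. To follow it we average along the flow of $\cM$. For an
operator $Y$ set
$$
[Y]_\tau=\frac1\tau\int_0^\tau e^{-i\sigma\cM}Ye^{i\sigma\cM}d\sigma .
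$$
Let $\Pi_{k,\mu}(\xi)$ be the projector onto $\ker(M_k(\xi)-\mu)$.
Diagonalizing $M_k(\xi)$ and using dominated convergence, we see that
$[\cQ]_\tau\phi\to\cQ^\sharp\phi$ for every test sequence $\phi$, where
$\cQ^\sharp$ has the symbols
$\sum_\mu\Pi_{k,\mu}(\xi)Q_k(\xi)\Pi_{k,\mu}(\xi)$. We consider the
condition
\begin{equation}\label{mean}
\mbox{for each $t$, $[\cD(t)]_\tau$ has a strong limit $\cD^\sharp(t)$
in $\cH^0$ as $\tau\to\infty$.}
\end{equation}

\begin{theorem}\label{thm.mov}
(a) Assume (\ref{mean}), let $\vin\in L^2(\R^N;\cE_0)$, and let $w$ solve
\begin{equation}\label{homw}
i\partial_tw+\cQ^\sharp w+\cD^\sharp(t)w=0,\qquad w(0)=\vin .
\end{equation}
Then
$$
\lim_{\eps\to0}\ \sup_{0\le t\le T}
\Big\|u_\eps-\sum_{k\in K}S_k\big(e^{itM_k(D)/\eps}w_k\big)\Big\|=0 .
$$

(b) Condition (\ref{mean}) holds if, for each $t$, $d(t)=d_1+d_2$, where
$d_1$ is a uniform limit of finite sums of terms $e^{i\zeta\cdot x}p(y)$
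with $\zeta\in\R^N$ and $p\in L^\infty(\T^N)$, and $d_2$ is bounded with
$\sup_y|d_2(x,y)|\to0$ as $|x|\to\infty$. If $d_1=0$, then
$\cD^\sharp=\Pi\cD\Pi$.

(c) Conversely, let $d$ be independent of $t$. If
$e^{-it\cM/\eps}v^\eps(t)$ converges in $\cH^0$ for every $t$ and every
initial value in $\cH^0$, then (\ref{mean}) holds.
\end{theorem}

\begin{remark}
{\rm Condition (\ref{mean}) can fail. An example is $\omega=0$, $\kappa=0$,
a simple eigenvalue with nonzero group velocity, and
$d=\sin\log(1+|x|^2)$, which has no mean value along any ray. For such a
potential the system (\ref{env}) cannot be reduced further in this way.}
\end{remark}

\noindent{\bf Proof of Theorem \ref{thm.mov}.}
(a) The operator $\cD^\sharp(t)$ is bounded, self-adjoint, Lipschitz in $t$,
and only connects $k$ to $k\pm1$. So Lemma \ref{lem.apriori} holds for
(\ref{homw}) with $s=0$. As before we may assume that $\vin\in H^\infty$,
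and it suffices to prove that $w^\eps\to w$ in $C([0,T];\cH^0)$. Let
$\bar w$ be a weak limit of $w^\eps$, as in the first step of the proof of
Theorem \ref{thm.main}. For a test sequence $\phi$,
$$
\la w^\eps(t)-\vin,\phi\ra=i\int_0^t\la w^\eps(t'),X_\eps(t')\phi\ra\,dt' .
$$
Divide $[0,t]$ into intervals $[t_j,t_{j+1}]$ of length $h$, and freeze
$w^\eps$ and $\cD$ at $t_j$ on each of them. Only finitely many components
are involved, so the total error is $O(h)$, uniformly in $\eps$. With
$Y_j=\cQ+\cD(t_j)$,
$$
\int_{t_j}^{t_{j+1}}e^{-it'\cM/\eps}Y_je^{it'\cM/\eps}\phi\,dt'
=t_{j+1}[Y_j]_{t_{j+1}/\eps}\phi-t_j[Y_j]_{t_j/\eps}\phi
$$
converges strongly to $h(\cQ^\sharp+\cD^\sharp(t_j))\phi$. Letting
$\eps\to0$ and then $h\to0$, we find that $\bar w$ is a weak solution of
(\ref{homw}), so $\bar w=w$. Since $\|w^\eps(t)\|_0=\|w(t)\|_0$ and
$w([0,T])$ is compact, the convergence is strong and uniform in $t$.

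(b) The averages are linear in $d$ and bounded by $\sup|d|$, so it is
enough to treat each type of term on a test sequence $\phi$. The term
$e^{i\zeta\cdot x}p(y)$ shifts the frequency from $\xi$ to $\xi+\zeta$. For
each $\xi$ and $l=k\pm1$, the average in $\sigma$ of the matrix
$e^{-i\sigma M_k(\xi+\zeta)}P_kpP_le^{i\sigma M_l(\xi)}$ converges to
$$
\sum_\mu\Pi_{k,\mu}(\xi+\zeta)P_kpP_l\,\Pi_{l,\mu}(\xi),
$$
and we conclude by dominated convergence. Let $\cD_2$ be the operator
associated with $d_2$. By (\ref{rage}) and the decay of $d_2$, we have
$[\cD_2]_\tau(1-\Pi)\phi\to0$. By the mean ergodic theorem,
$[\cD_2]_\tau\Pi\phi\to\Pi\cD_2\Pi\phi$.

(c) Take a test sequence $\phi$ as initial value. Each $w_k^\eps$ is
uniformly Lipschitz in time with values in $H^2$, so (\ref{filter}) gives
$$
w_k^\eps(t)-\phi_k=it\big([\cQ+\cD]_{t/\eps}\phi\big)_k+O(t^2)
$$
uniformly in $\eps$. The left hand side converges as $\eps\to0$. Hence
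$$
\limsup_{\tau,\tau'\to\infty}
\big\|\big([\cQ+\cD]_\tau\phi-[\cQ+\cD]_{\tau'}\phi\big)_k\big\|_0\le C_kt
$$
for every $t\in(0,T]$, and this upper limit is zero. Only finitely many
components are nonzero and $[\cQ]_\tau\phi$ converges, so $[\cD]_\tau\phi$
converges. Then (\ref{mean}) follows by density. $\Box$

\section{The Fermi golden rule}\label{sec.fgr}

We return to two states, the second of which now moves. We assume that
$\omega\ne0$, that $K=\{0,1\}$, and that $E_0=\lambda_n(\theta_0)$ and
$E_1=\lambda_m(\theta_1)$ are simple, with normalized eigenfunctions
$\psi_n,\psi_m$ and
\begin{equation}\label{hyp.fgr}
\nabla\lambda_n(\theta_0)=0,\qquad
W:=\frac1{2\pi}\nabla\lambda_m(\theta_1)\ne0 .
\end{equation}
We also assume that $d$ vanishes for $x$ outside a fixed ball, and that
$\vin=\varphi(x)\psi_n(y)$ with $\varphi\in H^\infty(\R^N)$. In this case
$\Pi_1=0$, and Theorem \ref{thm.main} says that no transition occurs at
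leading order. We compute the transition probability
$$
p_\eps(t)=\|{\bf 1}_I(\eps^2H_\eps)u_\eps(t)\|^2,\qquad
I=\big[E_1-\tfrac12|\omega|,\,E_1+\tfrac12|\omega|\big],
$$
and we allow stronger fields, by replacing $d_\eps$ with $\gamma d_\eps$ in
(\ref{eq}), where
$$
1\le\gamma\le\eps^{-1/2},\qquad\beta:=\eps\gamma^2\in[\eps,1].
$$
Introduce the coupling coefficient and the operator
\begin{align*}
d^*(t,x)&=\frac12\int_{\T^N}d(t,x,y)\psi_n(y)\overline{\psi_m(y)}\,dy,\\
\cG(t)w(x)&=\overline{d^*(t,x)}\int_0^\infty(d^*w)(t,x+\sigma W)\,d\sigma .
\end{align*}
Since $d^*$ has compact support, $\cG(t)$ is bounded on every $H^s(\R^N)$.

\begin{theorem}\label{thm.fgr}
Under the above assumptions, let $w$ solve
\begin{equation}\label{diss}
i\partial_tw-{\rm div}(A_n^*\nabla w)+i\beta\,\cG(t)w=0,\qquad
w(0)=\varphi,
\end{equation}
and define, with the unitary Fourier transform,
\begin{equation}\label{Gamma}
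\Gamma(t)=2\pi\int_{\R^N}\delta(W\cdot\xi)\,
\big|\widehat{d^*w}(t,\xi)\big|^2d\xi .
\end{equation}
Then $\frac d{dt}\|w\|^2=-\beta\Gamma$. Moreover, for $0\le t\le T$ and with
$C$ independent of $\eps$ and $\gamma$,
\begin{align}
\Big|p_\eps(t)-\beta\int_0^t\Gamma(t')\,dt'\Big|&\le C\beta\sqrt\eps,
\label{fgr1}\\
\big\|(1-{\bf 1}_I(\eps^2H_\eps))u_\eps(t)-S_0(w\psi_n)\big\|
&\le C\sqrt{\beta\eps}.\label{fgr2}
\end{align}
\end{theorem}

\begin{remark}
{\rm Formula (\ref{Gamma}) is the golden rule: $2\pi$ times a squared matrix
element, integrated over the final states of the right energy. For
$\gamma=1$ the transition probability is of order $\eps$, and the remainder
$r_\eps$ of Theorem \ref{thm.main} is of exact order $\sqrt\eps$ whenever
the leading term of $\int_0^T\Gamma$ is not zero. For $\gamma=\eps^{-1/2}$
the transition probability is of order one, and (\ref{diss}) is a
dissipative equation independent of $\eps$. By contrast, the exchange of
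mass between two states at rest in \cite{av} is reversible.}
\end{remark}

\noindent{\bf Proof of Theorem \ref{thm.fgr}.}
All bounds below are uniform in $t,\eps,\gamma$. Since $\beta\le1$, the
functions $w$ and $\partial_tw$ are bounded in every $H^s$. With $q=d^*w$,
Plancherel's formula gives
\begin{equation}\label{reG}
2\Re\la\cG w,w\ra=\int_\R\la q(\cdot+\sigma W),q\ra\,d\sigma=\Gamma,
\end{equation}
whence $\frac d{dt}\|w\|^2=-\beta\Gamma$.

\noindent{\bf First step.}
Define the envelope $w_1$ of the excited state by
$$
i\partial_tw_1+\eps^{-1}W\cdot Dw_1+Q_1(D)w_1+\gamma q=0,\qquad w_1(0)=0 .
$$
By Duhamel's formula,
$$
w_1(t,x)=i\eps\gamma\int_0^{t/\eps}h(t,\eps\sigma,x+\sigma W)\,d\sigma,
\qquad h(t,\tau,\cdot)=e^{i\tau Q_1(D)}q(t-\tau).
$$
The functions $q$ and $\partial_tq$ are bounded in every $H^s$ and have a
fixed compact support. Hence $h$ and $\partial_\tau h$ are bounded in the
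Schwartz space for $0\le\tau\le t\le T$. If $g$ stays in a bounded set of
that space, the product of $g(\cdot+\sigma W)$ with $\overline{d^*}$, or
with a derivative of $\overline q$, is $O(\la\sigma\ra^{-3})$ in every
$H^s$ and in $L^1$. It follows that, for every multi-index $\alpha$,
$$
\frac d{dt}\|\partial^\alpha w_1\|^2
=2\Re\la i\gamma\partial^\alpha q,\partial^\alpha w_1\ra=O(\beta),
\qquad\mbox{so that}\quad\|w_1\|_{H^s}\le C\sqrt\beta .
$$
Next, $F:=\gamma\overline{d^*}w_1-i\beta\cG w$ is equal to
$$
i\beta\,\overline{d^*}\Big(\int_0^{t/\eps}
\big(h(t,\eps\sigma)-h(t,0)\big)(\cdot+\sigma W)\,d\sigma
-\int_{t/\eps}^\infty h(t,0)(\cdot+\sigma W)\,d\sigma\Big).
$$
Therefore $\|F(t)\|_{H^s}\le C\beta(\eps+\la t/\eps\ra^{-2})$ and
$\int_0^T\|F\|\,dt\le C\beta\eps$. By (\ref{reG}),
$$
\frac d{dt}\|w_1\|^2=2\Re\la iw,\gamma\overline{d^*}w_1\ra
=\beta\Gamma+2\Re\la iw,F\ra,
$$
which yields
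\begin{equation}\label{massw1}
\|w_1(t)\|^2=\beta\int_0^t\Gamma(t')\,dt'+O(\beta\eps).
\end{equation}

\noindent{\bf Second step.}
Set $v_0=w\psi_n$, $v_1=w_1\psi_m$, $v_{-1}=v_2=0$, and
$$
f_{-1}=f_1=\frac\gamma2d\,v_0,\qquad f_2=\frac\gamma2d\,v_1,\qquad
f_0=\frac\gamma2d\,v_1-F\psi_n .
$$
Each pair $(v_k,f_k)$, $-1\le k\le2$, satisfies (\ref{rung}). The equation
for $w_1$ shows that $\eps\partial_tw_1$ is bounded in every $H^s$. Thus
$\|v_k\|_s\le C$ and $\|f_k\|_s+\eps\|\partial_tf_k\|_s\le C\gamma$ for
every $s$. Lemma \ref{lem.corr} gives $\|z_k\|\le C\eps$ and
$\|\rho_k\|\le C\eps\gamma$. The function
$\tilde u=S_0v_0+S_1v_1+\sum_kz_k$ satisfies
$$
(i\partial_t+H_\eps+\gamma d_\eps)\tilde u
=\sum_k(\rho_k+\gamma d_\eps z_k)+S_0(F\psi_n).
$$
Inequality (\ref{stab}) holds with $\gamma d_\eps$ in place of $d_\eps$, and
we deduce
\begin{equation}\label{approx}
\|u_\eps-S_0v_0-S_1v_1\|\le C\eps\gamma=C\sqrt{\beta\eps}.
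\end{equation}

\noindent{\bf Third step.}
For $k=0,1$ we have
$$
(\eps^2H_\eps-E_k)S_kv_k=S_k(\eps B_k(D)-\eps^2\Delta_x)v_k=O(\eps)
\quad\mbox{in }L^2(\R^N).
$$
The distance from $E_0$ to $I$, and that from $E_1$ to the complement of
$I$, are both $|\omega|/2$. By the spectral theorem,
${\bf 1}_I(\eps^2H_\eps)S_0v_0$ and $(1-{\bf 1}_I(\eps^2H_\eps))S_1v_1$ are
$O(\eps)$. Together with (\ref{approx}) and $\eps\le\sqrt{\beta\eps}$, this
proves (\ref{fgr2}), as well as
$\sqrt{p_\eps}=\|S_1v_1\|+O(\sqrt{\beta\eps})$. Splitting $w_1$ at the
frequency $1/\eps$ and using Lemma \ref{lem.packet}(a) and (c), we get
$\|S_1v_1\|=\|w_1\|+O(\eps)$. Since $\|w_1\|\le C\sqrt\beta$, squaring and
using (\ref{massw1}) gives (\ref{fgr1}). $\Box$

\end{document}
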